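# A short proof that TC(X) = cat(C_Δ) for real projective spaces and all lens spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** García-Calcines and Vandembroucq proved that the topological complexity of a real projective space, and of almost every standard lens space of odd order, equals the Lusternik–Schnirelmann category of the cofibre of its diagonal. We give a short proof using only covering spaces, cell-by-cell extension of maps, and the degree of a self-map of a sphere. One argument treats real projective spaces and all lens spaces, with no condition on the dimension, the order or the weights.

## 1. Introduction

A *motion planner* on $U\subset X\times X$ is a continuous choice, for $(x,y)\in U$, of a path $s(x,y)$ in $X$ from $x$ to $y$. The *topological complexity* $\mathrm{TC}(X)$ is the least $k$ such that $X\times X$ is covered by $k+1$ open sets with motion planners [F]. The *category* $\mathrm{cat}(Y)$ is the least $k$ such that $Y$ is covered by $k+1$ open sets, each contractible in $Y$. Let $\Delta\subset X\times X$ be the diagonal, and let
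$$C_\Delta=(X\times X)\cup \mathrm{Cone}(\Delta)$$
be its homotopy cofibre. The main result of [GV] is the following.

**Theorem** (García-Calcines and Vandembroucq [GV, Theorem 11]). *The equality $\mathrm{TC}(X)=\mathrm{cat}(C_\Delta)$ holds*

- *(a) for $X=\mathbb{RP}^n$ with $n\ge1$;*
- *(b) for the standard lens space $X=L_p^{2n+1}$ with $p>2$ odd, provided that $n+1$ and $p$ are not powers of a common odd prime.*

### Previous work

The proof in [GV] rests on two comparison theorems obtained from fibrewise joins, and on an analysis of the Ganea fibrations of $\mathbb{RP}^\infty$ and $L_p^\infty$. To apply the comparison theorems, one must first show that both invariants exceed $\dim X$.

- In (a) this uses Adams's Hopf invariant one theorem. A separate argument for H-spaces handles $n=1,3,7$.
- In (b) it uses González's non-existence theorem for axial maps [G] and the Farber–Grant lower bound [FG]. These are the source of the arithmetic hypothesis.

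Earlier, Farber, Tabachnikov and Yuzvinsky [FTY] had characterized $\mathrm{TC}(\mathbb{RP}^n)$ by nonsingular maps, using explicit motion planners. Their argument also needs Adams's theorem, together with the complex, quaternion and octonion multiplications. González partially extended their characterization to lens spaces [G], [GVW].

Among later results, Cohen and Vandembroucq [CV] showed that, when $\pi_1(X)$ is abelian, one of the two invariants equals $2\dim X$ if and only if the other does. Dranishnikov [D] showed that they differ for some spaces. I know of no proof of the theorem above other than the original one.

### What is new

Let $S=S^d$ with $d\ge1$. Let $G\neq1$ be a finite cyclic group acting freely and orthogonally on $S$, and put $X=S/G$. Thus $X$ is any real projective space or any lens space.

Let $E_k=G*\cdots*G$ be the join of $k+1$ copies of $G$, with the diagonal action. Its points are written $t_0g_0\oplus\cdots\oplus t_kg_k$, where $t_i\ge0$, $\sum t_i=1$, and $g_i\in G$ is ignored if $t_i=0$. Let $e\in E_k$ be the vertex with $t_0=1$ and $g_0=1$.

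A *division map* into a $G$-space $Y$ is a continuous map $f\colon S\times S\to Y$ such that
$$f(gu,hv)=g^{-1}h\,f(u,v)\qquad(g,h\in G).$$

**Theorem 1.** *For every $k\ge0$ the following are equivalent.*

1. $\mathrm{TC}(X)\le k$.
2. $\mathrm{cat}(C_\Delta)\le k$.
3. *There is a division map $S\times S\to E_k$.*
4. *There is a division map $f\colon S\times S\to E_k$ with $f(u,u)=e$ for all $u$.*

*In particular, $\mathrm{TC}(X)=\mathrm{cat}(C_\Delta)$.*

This contains (a) and (b), and removes all the restrictions in (b).

The outline of the proof is modelled on [FTY]. Step 1 combines Schwarz's join construction [S], the covering used in [FTY], and the observation of [GV] that its classifying map factors through $C_\Delta$. The easy case of Step 2 is in [FTY] for $|G|=2$. The simplification comes from two new devices.

- We never decide whether $k\le d$ can occur. If it does, we substitute a division map into itself so that two degrees cancel (Step 2). This replaces all the non-existence theorems and lower bounds, as well as the H-space case.
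- We move along straight lines in a stereographic chart whose pole is a translate of the starting point (Step 3). This works whatever the parity of $|G|$, and one open cover then bounds both invariants. It replaces the comparison theorems and the Ganea fibrations.

## 2. Proof of Theorem 1

Besides homotopy lifting and homotopy extension, we use three textbook facts.

**(A)** The join $E_k$ is a $k$-dimensional, $(k-1)$-connected free $G$-complex.

**(B)** Let $Y$ be $(r-1)$-connected. Every map to $Y$ from a CW complex of dimension less than $r$ is null-homotopic. If $Y$ is a $G$-space, every free $G$-CW complex of dimension at most $r$ admits a $G$-map to $Y$. Both statements follow by extending over one cell, or one orbit of cells, at a time.

**(C)** Self-maps of $S$ of every degree exist, and those of degree $0$ are null-homotopic. Suppose $\mu\colon S\times S\to S$ has degree $a$ in the first variable and $b$ in the second. Since $H_d(S\times S)=H_d(S)\oplus H_d(S)$, the map $w\mapsto\mu(\phi(w),\psi(w))$ has degree $a\deg\phi+b\deg\psi$.

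Let $P=(S\times S)/G$ be the quotient by the diagonal action. As $G$ is abelian, it acts on $P$ by $g[u,v]=[u,gv]$, and $P\to X\times X$ is a principal $G$-covering. Division maps into $Y$ are exactly the $G$-maps $P\to Y$. The section $[u]\mapsto[u,u]$ trivializes $P$ over the diagonal, so
$$P|_\Delta\cong G\times X .$$

### Step 1. Each of (1) and (2) implies (3).

A motion planner $s$ on $U$ deforms $U$ into $\Delta$ by
$$H_t(x,y)=\bigl(x,\ s(x,y)(1-t)\bigr).\tag{$*$}$$
By homotopy lifting, $P$ is then trivial over $U$.

Also, gluing on $G\times\mathrm{Cone}(\Delta)$ extends $P$ to a principal $G$-covering of $C_\Delta$. So $P$ is trivial over $V\cap(X\times X)$ whenever $V$ is contractible in $C_\Delta$.

Under either hypothesis we therefore have an open cover $U_0,\dots,U_k$ of $X\times X$ and $G$-maps $g_i\colon P|_{U_i}\to G$. Take a subordinate partition of unity $t_0,\dots,t_k$. Then $t_0g_0\oplus\cdots\oplus t_kg_k$ is a $G$-map $P\to E_k$.

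### Step 2. (3) implies (4).

Every division map $F$ induces a map $\delta_F$ on $X$, given by $\delta_F[u]=F(u,u)$.

Let $f\colon S\times S\to E_k$ be a division map. It is nonconstant and its domain is connected, so $k\ge1$ and $E_k$ is path connected.

It suffices to find a division map $F\colon S\times S\to E_k$ with $\delta_F$ null-homotopic. Indeed, a homotopy from $\delta_F$ to the constant $e$ gives a $G$-homotopy of $F$ on $P|_\Delta\cong G\times X$. Lifting a triangulation of $(X\times X,\Delta)$ makes $(P,P|_\Delta)$ a $G$-CW pair, so this $G$-homotopy extends over $P$. Its final map satisfies (4).

If $k>d$, then $F=f$ works, by (A) and (B).

Suppose $k\le d$. By (A) and (B) there is a $G$-map $E_k\to S$. Composing $f$ with it gives a division map $\mu\colon S\times S\to S$. Let $a$ and $b$ be the degrees of $\mu$ in the first and second variables, and fix $u_0\in S$. The map $\beta=\mu(u_0,\cdot)$ is equivariant and has degree $b$. Choose any map $\sigma\colon S\to S$ of degree $-a$, not necessarily equivariant, and put
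$$\nu(w,z)=\mu\bigl(\beta(w),\sigma(z)\bigr).$$
Then $\nu(gw,z)=g^{-1}\nu(w,z)$. By (C), the map $w\mapsto\nu(w,w)$ has degree $ab-ba=0$, so it is null-homotopic. Define
$$F(u,v)=f\Bigl(u_0,\ \nu\bigl(\mu(v,u),\,\mu(u,u)\bigr)\Bigr).$$

Replacing $(u,v)$ by $(gu,hv)$ fixes $\mu(u,u)$ and multiplies $\mu(v,u)$ by $h^{-1}g$. It therefore multiplies the value of $\nu$, and hence that of $F$, by $g^{-1}h$. So $F$ is a division map. Finally, $\delta_F$ is the composite
$$X\xrightarrow{\ \delta_\mu\ }S\xrightarrow{\ w\mapsto\nu(w,w)\ }S\xrightarrow{\ f(u_0,\cdot)\ }E_k ,$$
whose middle map is null-homotopic.

### Step 3. (4) implies both (1) and (2).

For $q\in S$, let
$$\pi_q\colon S\setminus\{q\}\to q^\perp,\qquad \pi_q(z)=\frac{z-\langle z,q\rangle q}{1-\langle z,q\rangle},$$
be stereographic projection from $q$. Fix $\omega\in G$ with $\omega\ne1$. Since the action is free, $u\neq\omega u$ for all $u$. So whenever $v\ne\omega u$ we have a path
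$$c_{u,v}(t)=\pi_{\omega u}^{-1}\bigl((1-t)\,\pi_{\omega u}(u)+t\,\pi_{\omega u}(v)\bigr)$$
from $u$ to $v$. It depends continuously on $(u,v)$, and it is constant if $u=v$. Each $g\in G$ is orthogonal and commutes with $\omega$, so $c_{gu,gv}=g\,c_{u,v}$. Hence the projection of $c_{u,v}$ to $X$ is a well-defined continuous function of the point $[u,v]$ of
$$W=\{[u,v]\in P: v\ne\omega u\}.$$

Let $f=t_0g_0\oplus\cdots\oplus t_kg_k\colon P\to E_k$ be as in (4). The functions $t_i$ descend to $X\times X$, and the open sets $U_i=\{t_i>0\}$ cover $X\times X$. Since $f(u,u)=e$,
$$\Delta\subset U_0,\qquad \Delta\cap U_i=\varnothing\quad(i\ge1).$$

The coordinate $g_i\colon P|_{U_i}\to G$ is a $G$-map. So each point of $U_i$ has a unique lift $[u,v]$ with $g_i[u,v]=1$, and this lift depends continuously on the point. The lift lies in $W$, because at a point $[u,\omega u]$ the value of $f$ is $\omega e$, which has $g_0=\omega\ne1$ and $t_i=0$ for $i\ge1$.

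Projecting $c_{u,v}$ to $X$ therefore gives a motion planner $s_i$ on $U_i$. This proves (1).

For $i=0$, the chosen lift of a diagonal point is $[u,u]$, so $s_0(x,x)$ is the constant path. The deformation $(*)$ of $U_0$ thus fixes $\Delta$, and it extends by the identity over $\mathrm{Cone}(\Delta)$. The sets
$$U_0\cup\mathrm{Cone}(\Delta),\quad U_1,\quad\dots,\quad U_k$$
are open in $C_\Delta$ and cover it. Each deforms by $(*)$ into the contractible subspace $\mathrm{Cone}(\Delta)$. This proves (2), and completes the proof of Theorem 1. ∎

## 3. Complements

Nothing in this section is needed for Theorem 1.

Let $b_{n,m}$ be the least $r$ for which there is a map $\kappa\colon S^{2n+1}\times S^{2n+1}\to S^{2r+1}$ with $\kappa(gu,hv)=gh\,\kappa(u,v)$ for all $m$-th roots of unity $g,h$.

**Corollary 2.** *Let $L$ be a lens space of dimension $2n+1$ and order $m\ge2$. Then $\mathrm{TC}(L)$ does not depend on the weights, and $\mathrm{TC}(L)\in\{2b_{n,m},\,2b_{n,m}+1\}$.*

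For standard lens spaces, the lower bound, and the upper bound for even $m$, are in [G] and [GVW, §1].

*Proof.* By (B), two free orthogonal $G$-spheres of the same dimension admit $G$-maps in both directions. Precomposing with these shows that condition (3) is independent of the action.

For the standard action, complex conjugation in the first variable converts the maps $\kappa$ into division maps, and conversely. By (B) there are $G$-maps $S^{2r+1}\to E_{2r+1}$ and $E_k\to S^{2\lfloor k/2\rfloor+1}$. Theorem 1 now gives $\mathrm{TC}(L)\le2b_{n,m}+1$ and $b_{n,m}\le\lfloor\mathrm{TC}(L)/2\rfloor$. ∎

The case $k=d$ of Step 2 really occurs among the lens spaces excluded in [GV]. So no stronger non-existence theorem could have removed the arithmetic hypothesis.

**Example 3.** *For a prime $p$ and the standard lens space $X=L_p^{2p-1}$, we have $\mathrm{TC}(X)=\mathrm{cat}(C_\Delta)=2p-1$.*

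*Proof.* We use a classical K-theory computation. Let $\lambda$ be the line bundle $(S\times\mathbb C)/G$ over $X$, and put $\xi=\lambda-1\in K(X)$. Then $(1+\xi)^p=1$. Also $\xi^p=0$, because $\lambda$ is pulled back from $\mathbb{CP}^{p-1}$. Expanding gives $p\xi\cdot(1+\text{nilpotent})=0$, so $p\xi=0$.

Thus $\lambda^{\oplus p}$ is stably trivial, and hence trivial since $\dim X<2p$. A trivialization is a map $A\colon S\to GL_p(\mathbb C)$ with $A(gu)=g^{-1}A(u)$; compare [M, Proposition 3.3]. Then $A(u)v/|A(u)v|$ is a division map $S\times S\to S$. Composing with a $G$-map $S\to E_d$ gives $\mathrm{TC}(X)\le d=2p-1$. The reverse inequality is the standard bound $\mathrm{TC}(X)\ge\mathrm{cat}(X)=d$; see [F] and [CLOT]. ∎

The abstract of [GV] names three further families, which are treated there separately from the main theorem. For completeness, here are short arguments for them.

**Complex projective spaces.** Section 2 applies with $G=S^1$, $S=S^{2n+1}$ and $E_k=S^{2k+1}$, reading "principal bundle" for "covering". In Step 2, $E_k$ is always path connected. If $k>n$, then $\delta_f$ is null-homotopic by (B). If $k\le n$, the inclusion $E_k\subset S$ is the required $G$-map.

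**Spheres.** Stereographic projection identifies $(S^n\times S^n)\setminus\Delta$ with $TS^n$. So $C_\Delta$ is homotopy equivalent to the Thom space of $TS^n$, which is noncontractible and has two cells of positive dimension. For odd $n$, a nowhere zero vector field makes it a suspension, so its category is $1$. For even $n$, the Euler class is nonzero, so the Thom class has nonzero square and the category is $2$. These are Farber's values of $\mathrm{TC}(S^n)$ [F].

**Connected CW H-spaces.** We may take the unit $*$ to be strict. The shear map $(x,y)\mapsto(x,xy)$ is a homotopy equivalence carrying the inclusion $x\mapsto(x,*)$ to the diagonal. Hence $\mathrm{TC}(X)=\mathrm{cat}(X)$, as in [LS], and $C_\Delta\simeq(X\times X)/(X\times *)$. This quotient retracts onto $*\times X$, so its category is at least $\mathrm{cat}(X)$. Conversely, $X$ is covered by $\mathrm{cat}(X)+1$ open sets $V_i\ni *$ that contract in $X$ relative to $*$ [CLOT, Chapter 1]. The open sets $(X\times V_i)/(X\times *)$ cover the quotient and are contractible in it. So $\mathrm{cat}(C_\Delta)=\mathrm{cat}(X)=\mathrm{TC}(X)$.
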